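\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\be}{\mathbf e}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Three-point eigenvalues of third order operators]
{A short proof of the eigenvalue asymptotics for third order operators
with three-point conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Badanin--Korotyaev asymptotics for the
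three-point Dirichlet eigenvalues of the Lax operator of the good Boussinesq
equation. It rests on Gronwall's inequality, Rouch\'e's theorem and one
integration by parts, and it treats all three smoothness classes at once.
The remainders $O(n^{1/2})$, $O(n^{-1/2})$, $O(n^{-3/2})$ improve to $O(1)$,
$O(n^{-1})$, $O(n^{-2})$, and a sign and a term in the original statement are
corrected. We also give a short proof of the trace formula.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $p,q\in L^1(\T)$, $\T=\R/\Z$, be real functions, and let $H$ be the
operator in $L^2(0,2)$ defined by
\begin{equation}\label{H}
Hy=(y''+py)'+py'+qy,\qquad y(0)=y(1)=y(2)=0 .
\end{equation}
Here $y,y',y''+py$ are required to be absolutely continuous and
$Hy\in L^2(0,2)$.

McKean \cite{McK81} used the eigenvalues of $H$, for smooth coefficients, to
integrate the good Boussinesq equation on the circle; for the finite-gap theory
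see Dickson, Gesztesy and Unterkofler \cite{DGU99}. Badanin and Korotyaev
\cite{BK21} found the high energy asymptotics of these eigenvalues in three
classes of non-smooth coefficients. Their proof constructs Birkhoff solutions
from a matrix Fredholm equation, applies two further gauge transformations, and
expands a determinant separately in each class. In \cite{BK24a} they obtained
the remainder $O(n^{-1})$ for small coefficients of mean zero with
$p',q\in L^2(\T)$. Bondarenko \cite{Bo26} found the leading terms for a similar
operator with a distribution coefficient. Both later papers also rely on
Birkhoff solutions. Our aim is a direct proof which needs none of these
constructions.

For $\lambda\in\C$ let $\vp_1,\vp_2,\vp_3$ be the solutions on $\R$ of
\begin{equation}\label{eq}
(y''+py)'+py'+qy=\lambda y
\end{equation}
for which the matrix $M(x,\lambda)$ with columns
$(\vp_j,\vp_j',\vp_j''+p\vp_j)^\top$ is the identity at $x=0$. This matrix is
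entire in $\lambda$ and real for real $\lambda$, and $\det M=1$ by Liouville's
formula. The solutions vanishing at $0$ are the combinations of $\vp_2,\vp_3$.
Hence the eigenvalues of $H$ are the zeros of
\begin{equation}\label{D}
D(\lambda)=\det B(\lambda),\qquad
B(\lambda)=\begin{pmatrix}\vp_2(1,\lambda)&\vp_3(1,\lambda)\\
\vp_2(2,\lambda)&\vp_3(2,\lambda)\end{pmatrix}.
\end{equation}
For $p=q=0$ they are
\[
\mu_n^o=(\nu n)^3,\qquad n\in\Z\setminus\{0\},\qquad \nu=\frac{2\pi}{\sqrt3}.
\]
In general we list the zeros $\mu_n$, $n\in\Z\setminus\{0\}$, with
multiplicities and by increasing real part. The origin of the numbering is fixed
by requiring that, for large $N$, the zeros in the disc
$|\lambda|<\nu^3(N+\frac12)^3$ be $\mu_{\pm1},\dots,\mu_{\pm N}$, see
Lemma~\ref{count}.

For a real $f\in L^1(\T)$ and $n\in\Z$ put $f_0=\int_0^1f\,dx$,
$\wh f_n=\int_0^1e^{-2\pi inx}f(x)\,dx$ and
\begin{equation}\label{Fc}
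\wt f_n=\Re\wh f_n-\frac{\Im\wh f_n}{\sqrt3}
=\frac2{\sqrt3}\int_0^1f(x)\cos\Big(2\pi nx-\frac\pi6\Big)dx .
\end{equation}
The main result is the following corrected and sharpened form of
\cite[Theorem~1.1]{BK21}.

\begin{theorem}\label{T1}
Let $p,q\in L^1(\T)$. For large $|n|$ the eigenvalue $\mu_n$ is real and
algebraically simple, and
\begin{equation}\label{as}
\mu_n=\mu_n^o-2\nu np_0+\nu n\wt p_n+q_0-\wt q_n+O(|n|^{-m}),
\qquad n\to\pm\infty,
\end{equation}
with $m=0$. If $p'\in L^1(\T)$, then \eqref{as} holds with $m=1$.
If $p'',q'\in L^1(\T)$, then it holds with $m=2$.
\end{theorem}

For completeness we also prove the other result of \cite{BK21}, the trace
formula, which for smooth coefficients is due to McKean. Let $D(\lambda,t)$ and
$\mu_n(t)$ correspond to the coefficients $p(\cdot+t)$, $q(\cdot+t)$, $t\in\T$.

\begin{theorem}\label{T2}
Let $p''',q''\in L^1(\T)$. For some $N\in\N$ the functions
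$\sum_{0<|n|\le N}\mu_n(t)$ and $\mu_n(t)$, $|n|>N$, lie in $C^1(\T)$.
Furthermore,
\begin{equation}\label{tr}
\sum_{n\ne0}\big(\mu_n(t)-\mu_n(0)\big)=V(0)-V(t),\qquad V=q-\frac{p'}3,
\end{equation}
with absolute and uniform convergence on $\T$. Consequently the functions
$\mu_n(\cdot)$ determine $q$ if $p$ and $q(0)$ are given, and they determine $p$
if $q$, $p(0)$ and $p'(0)$ are given.
\end{theorem}

\noindent{\bf Remark.} All comparisons refer to the arXiv version of
\cite{BK21}.

1) The remainders in \cite[Theorem~1.1]{BK21} are $O(n^{1/2-m})$, $m=0,1,2$,
under the same hypotheses. Thus \eqref{as} gains half a power of $n$ in each
case.

2) Formula (1.10) of \cite{BK21} defines $\wt f_n$ with the phase $+\frac\pi6$.
This is a misprint. The proof there (Section~5.4) uses the first expression in
\eqref{Fc}, and \cite[Theorem~1.1]{BK24a} also agrees with \eqref{Fc}.

3) For $m=2$, formula (1.13) of \cite{BK21} has the additional term
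$\frac{4p_0^2}{3\nu n}$. With this term the formula is false unless $p_0=0$.
The error can be seen without Theorem~\ref{T1}. Let $p$ be constant, $q=0$,
$s=\nu n$ and $\kappa=\frac12(s^2-\frac83p)^{1/2}$. Then
$e^{-\kappa x}\sin\pi nx$ is an eigenfunction, and its eigenvalue is
\[
\Big(s^2-\frac{2p}3\Big)\Big(s^2-\frac{8p}3\Big)^{1/2}=s^3-2ps+O(n^{-3}),
\qquad n\to+\infty .
\]

4) The finite sum in Theorem~\ref{T2} is printed in \cite{BK21} as a sum over
$1\le n\le N$. The proof there concerns the symmetric sum, as here.

\medskip

The proof of Theorem~\ref{T1} is based on two observations. First, the two
products in \eqref{D} are exponentially larger than their difference, but this
cancellation disappears when the initial data are placed at the middle one of
the three points. Gronwall's inequality then suffices to count and locate the
eigenvalues. Second, the eigenfunction is a Floquet solution, so Lagrange's
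identity with any test function of the reciprocal multiplier has no boundary
terms. All the smoothness of $p,q$ can be spent on an explicit test function,
and only the leading term of the eigenfunction is ever needed.

Several ingredients are known. The middle point formula \eqref{mid} appears in
\cite[Section~4]{Bo26}, where it is applied to an inverse problem. The Floquet
property goes back to \cite{McK81}, see also \cite{BK24b}. The Volterra estimate
\eqref{Gr} is standard, compare \cite{BK11}, and the test function is a
truncated WKB solution of the transposed equation. The Riccati equation of
Section~\ref{S4} is used in \cite{DGU99} and \cite{BK24b}. No result of these
papers is assumed below.

Section~\ref{S2} contains the estimate of $D$ and the Counting Lemma.
Theorem~\ref{T1} is proved in Section~\ref{S3}. Section~\ref{S4} is needed only
for Theorem~\ref{T2}.

\section{Characteristic function $D$}\label{S2}

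\subsection{The unperturbed case}
Throughout, $\tau=e^{2\pi i/3}$ and $z^3=\lambda$. Expanding any three solutions
$y_1,y_2,y_3$ of \eqref{eq} in the basis $\vp_1,\vp_2,\vp_3$, we get
\begin{equation}\label{three}
\det\big(y_j(0),\,y_j(1),\,y_j(2)\big)_{j=1}^3
=D(\lambda)\,\det\big(y_j,\,y_j',\,y_j''+py_j\big)_{j=1}^3\Big|_{x=0}.
\end{equation}
We mark the case $p=q=0$ by the superscript $o$. In this case take
$y_j=e^{\tau^jzx}$. Both determinants in \eqref{three} are then Vandermonde
determinants, so
\begin{equation}\label{D0}
D^o(\lambda)=\prod_{1\le j<k\le3}\frac{e^{\tau^kz}-e^{\tau^jz}}{\tau^kz-\tau^jz}
=\prod_{j=1}^3\frac{\sin(\pi\tau^jz/\nu)}{\pi\tau^jz/\nu}.
\end{equation}
The zeros of $D^o$ are the points $\mu_n^o$, $n\ne0$, and they are simple.

\subsection{Estimates from the middle point}
For a solution $y$ of \eqref{eq} and $|z|\ge1$ put
$Y=\big(y,\,y'/z,\,(y''+py)/z^2\big)^\top$. Then
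\[
Y'=zJY-\frac1zQY,\qquad
J=\begin{pmatrix}0&1&0\\0&0&1\\1&0&0\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0&0\\p&0&0\\q/z&p&0\end{pmatrix}.
\]
The matrix $J$ is unitary, and $J\be_j=\tau^j\be_j$ for
$\be_j=(1,\tau^j,\tau^{2j})^\top$, $j=1,2,3$. Therefore
\[
E(x):=\|e^{xzJ}\|=\begin{cases}e^{\alpha x},&x\ge0,\\ e^{\beta x},&x\le0,\end{cases}
\qquad \alpha=\max_j\Re(\tau^jz),\quad \beta=\min_j\Re(\tau^jz).
\]

\begin{lemma}\label{est}
There is a constant $C$, depending only on $\|p\|_1$ and $\|q\|_1$, such that
for $|z|\ge1$
\begin{gather}
|Y(x)-e^{xzJ}Y(0)|\le C|z|^{-1}E(x)|Y(0)|,\qquad -1\le x\le1,\label{Gr}\\
|D(\lambda)-D^o(\lambda)|\le C|z|^{-4}e^{\alpha-\beta}.\label{DD}
\end{gather}
\end{lemma}

\begin{proof}
We have $Y(x)=e^{xzJ}Y(0)-\frac1z\int_0^xe^{(x-t)zJ}Q(t)Y(t)\,dt$, and
$E(x-t)E(t)=E(x)$ for $t$ between $0$ and $x$. Gronwall's inequality for $|Y|/E$
gives $|Y(x)|\le CE(x)|Y(0)|$ on $[-1,1]$. Inserting this into the integral we
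obtain \eqref{Gr}.

By periodicity the functions $y_j=\vp_j(\cdot-1)$ solve \eqref{eq}. Since
$\det M(-1)=1$, identity \eqref{three} for these solutions reads
\begin{equation}\label{mid}
D=\vp_2(1)\vp_3(-1)-\vp_3(1)\vp_2(-1).
\end{equation}
For $y=\vp_j$ we have $|Y(0)|=|z|^{1-j}$. Hence $|\vp_j^o|\le|z|^{1-j}E$ and, by
\eqref{Gr}, $|\vp_j-\vp_j^o|\le C|z|^{-j}E$ on $[-1,1]$. As
$E(1)E(-1)=e^{\alpha-\beta}$, formula \eqref{mid} gives \eqref{DD}.
\end{proof}

\subsection{Counting Lemma}

\begin{lemma}\label{count}
For every large $N\in\N$ the function $D$ has exactly $2N$ zeros in the disc
$|\lambda|<\nu^3(N+\frac12)^3$. Its other zeros are simple and have the form
\[
\mu_n=z_n^3,\qquad z_n\in\R,\qquad z_n=\nu n+O(n^{-1}),\qquad |n|>N .
\]
They are algebraically simple eigenvalues of $H$.
\end{lemma}

\begin{proof}
Choose the root $z$ so that $|\Im z|\le|z|/2$. Then
$|\Im(\tau^{\pm1}z)|\ge|z|/2$. We apply to each factor of \eqref{D0} the
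elementary bound $|\sin w|\ge c\,e^{|\Im w|}\min\{1,\dist(w,\pi\Z)\}$, $c>0$.
Since
\[
\frac\pi\nu\sum_j|\Im(\tau^jz)|=\frac12\sum_{j<k}|\Re(\tau^jz-\tau^kz)|
=\alpha-\beta,
\]
we get $|D^o|\ge c'|z|^{-3}e^{\alpha-\beta}\min\{1,\dist(z,\nu\Z)\}$ for
$|z|\ge1$. By \eqref{DD} there is $K\ge1$ such that
\[
|D-D^o|<|D^o|\qquad\text{whenever}\qquad\min\{1,\dist(z,\nu\Z)\}\ge K/|z| .
\]
For large $N$ this holds on the circles $|\lambda|=\nu^3(N'+\frac12)^3$ with
integer $N'\ge N$, and on the images of the circles $|z-\nu n|=K/|n|$, $|n|>N$.
By Rouch\'e's theorem the former enclose $2N'$ zeros of $D$, and the latter one
zero each. This accounts for all zeros. The zero $z_n$ of $D(z^3)$ in the disc
$|z-\nu n|<K/|n|$ is real, because $\overline{z_n}$ is a zero in the same disc.

Let $\mu$ be a simple zero of $D=\det B$ and let $\vp=(\vp_2,\vp_3)$. Then
$B(\mu)\ne0$, so the eigenfunction $y=\vp(\cdot,\mu)k$,
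$k\in\C^2\setminus\{0\}$, is unique up to a factor. If $(H-\mu)y_1=y$, then
$y_1=\partial_\lambda\vp(\cdot,\mu)k+\vp(\cdot,\mu)k_1$ for some $k_1\in\C^2$.
The conditions at $1$ and $2$ give
$B(\lambda)(k+(\lambda-\mu)k_1)=O((\lambda-\mu)^2)$. Multiplying by the adjugate
of $B(\lambda)$ we get $D(\lambda)=O((\lambda-\mu)^2)$, a contradiction.
\end{proof}

\section{Eigenvalue asymptotics}\label{S3}

\subsection{Eigenfunctions}
Let $n\to+\infty$ and put
\[
s=\nu n,\qquad \psi_n(x)=1-e^{-2\pi inx},\qquad
\|h\|_+=\|h\|_\infty+n^{-1}\|h'\|_\infty,\quad h\in C^1(\T).
\]
Note that $\tau s=-\frac s2+i\pi n$ and $(\tau-\tau^2)s=2\pi in$.

\begin{lemma}\label{ef}
For large $n$ the eigenfunction corresponding to $\mu_n$, continued to $\R$ as a
solution of \eqref{eq} and suitably normalized, has the form $y=e^{\xi x}u$,
where $u\in C^1(\T)$ and
\[
\xi=\tau s+\delta,\qquad\delta\in\R,\qquad\delta=O(n^{-1}),\qquad
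\|u-\psi_n\|_+=O(n^{-1}).
\]
\end{lemma}

\begin{proof}
The shift $Sy=y(\cdot+1)$ acts on the three-dimensional space of solutions. By
the Cayley--Hamilton theorem $S^3y$ is a combination of $y,Sy,S^2y$, so
$y(3)=0$. Thus $Sy$ is also an eigenfunction, and $Sy=\rho y$ by
Lemma~\ref{count}. The number $\rho\ne0$ is real, since $y$ is a multiple of a
real function.

Take $z=z_n$, so that $\alpha=z$ and $\beta=-z/2$. Write $Y(0)=\sum_jc_j\be_j$
with $\max_j|c_j|=1$. The condition $y(1)=0$ and \eqref{Gr} give
$c_3=O(n^{-1})$. Then $y(0)=0$ gives $c_1+c_2=O(n^{-1})$. After division by
$c_1$ we have $Y(0)=\be_1-\be_2+O(n^{-1})$. Now we use \eqref{Gr} to the left of
the origin, where $E(x)=|e^{\tau zx}|$. Since $z=s+O(n^{-1})$, we obtain
\begin{equation}\label{Y}
e^{-\tau sx}Y(x)=\be_1-e^{-2\pi inx}\be_2+O(n^{-1})\qquad
\text{uniformly on }[-1,0].
\end{equation}
Comparing $x=-1$ with $x=0$ we find $\rho e^{-\tau s}=1+O(n^{-1})$. This number
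is real, because $e^{\tau s}=(-1)^ne^{-s/2}$. Hence $\rho=e^\xi$ with $\xi$ as
claimed, and $u=e^{-\xi x}y$ is periodic. Formula \eqref{Y} remains true with
$e^{-\xi x}$ on the left. Its first two components give $u=\psi_n+O(n^{-1})$ and
\[
u'=e^{-\xi x}(y'-\xi y)=(\tau-\tau^2)se^{-2\pi inx}+O(1)=\psi_n'+O(1).\qedhere
\]
\end{proof}

\subsection{Lagrange's identity}
A distribution $f+g'$ with $f,g\in L^1(\T)$ acts on $C^1(\T)$ by
$\langle f+g',h\rangle=\int_0^1(fh-gh')\,dx$. The norm $\|\cdot\|_-$ dual to
$\|\cdot\|_+$ satisfies
\begin{equation}\label{dual}
\|f+g'\|_-\le\|f\|_1+n\|g\|_1 .
\end{equation}

\begin{lemma}\label{test}
Let $v$, depending on $n$, be absolutely continuous on $\T$, with
$\int_0^1v\,dx=0$ and $\|v\|_\infty=O(n^{-1})$. Put $\theta=\xi+v$ and define
the distribution
\[
R=\theta^3-3\theta\theta'+\theta''+2p\theta-p'+q .
\]
Then, uniformly in $c\in\C$,
\begin{equation}\label{key}
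\mu_n=\langle R,\psi_n\rangle+O\big(n^{-1}\|R-c\|_-\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ be as in Lemma~\ref{ef} and let $w=\exp(-\int_0^x\theta)$. Since
$w(x+1)=e^{-\xi}w(x)$, the functions
\[
h=wy,\qquad \Phi=w\,(y''+py+\theta y'+\theta^2y)
\]
are periodic. Equation \eqref{eq} and the identity $wy'=h'+\theta h$ give
\begin{align*}
\Phi'&=(\mu_n-q-p\theta-\theta^3+2\theta\theta')wy+(\theta'-p)wy'\\
&=(\mu_n-q-2p\theta-\theta^3+3\theta\theta')h+(\theta'-p)h' .
\end{align*}
Integrating over a period we obtain $\langle R,h\rangle=\mu_n\int_0^1h\,dx$.

As $h=u\exp(-\int_0^xv)$, Lemma~\ref{ef} gives $\|h-\psi_n\|_+=O(n^{-1})$. In
particular $\int_0^1h\,dx=1+O(n^{-1})$, so $g=h/\int_0^1h\,dx$ also satisfies
$\|g-\psi_n\|_+=O(n^{-1})$. Both $g$ and $\psi_n$ have mean $1$. Therefore
\[
\mu_n=\langle R,g\rangle=\langle R,\psi_n\rangle+\langle R-c,\,g-\psi_n\rangle,
\]
and \eqref{key} follows.
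\end{proof}

\subsection{Proof of the asymptotics}
It remains to choose $v$ so that $R$ is close to a constant.

\begin{proof}[Proof of Theorem~\ref{T1}]
Reality and simplicity are contained in Lemma~\ref{count}. Let $n\to+\infty$.

\smallskip
{\it Step 1. The test function.} Take $v=a/\xi+b/\xi^2$, where
\[
a=\begin{cases}0,&m=0,\\-\frac23(p-p_0),&m=1,2,\end{cases}\qquad
b=\begin{cases}0,&m=0,1,\\-\frac13(p'+q-q_0),&m=2.\end{cases}
\]
In each case $a$ and $b$ are absolutely continuous on $\T$ and have mean zero,
so Lemma~\ref{test} applies. We have
\begin{equation}\label{R}
R=\xi^3+(2\xi p-p'+q)+(3\xi^2v-3\xi v'+v'')+r,
\end{equation}
where, with remainders in the norm of $L^1(\T)$,
\[
r=3\xi v^2+2pv+v^3-3vv'=\frac{a(3a+2p)}\xi+O(n^{-2})=\frac{2p_0a}\xi+O(n^{-2}).
\]
Inserting $a$ and $b$ into \eqref{R} we find
\[
R-\xi^3-r=\begin{cases}
2\xi p+q-p',&m=0,\\
2\xi p_0+(p'+q)+\xi^{-1}a'',&m=1,\\
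2\xi p_0+q_0+\xi^{-1}(a''-3b')+\xi^{-2}b'',&m=2.
\end{cases}
\]
In each line the last term is the derivative of an integrable function, and the
other terms are integrable. Since $\|r\|_1=O(n^{-1})$, estimate \eqref{dual}
gives $\|R-c\|_-=O(n^{1-m})$ for $c=\xi^3+2\xi p_0+q_0$. Thus
$\mu_n=\langle R,\psi_n\rangle+O(n^{-m})$.

\smallskip
{\it Step 2. The main term.} The number $\langle R,\psi_n\rangle$ is the mean of
$R$ minus its $n$-th Fourier coefficient. We compute it from \eqref{R}. Since
$\wh a_n,\wh b_n=O(n^{-1})$, the term $r$ contributes $O(n^{-2})$, and
$\wh v_n=O(n^{-2})$. With $d=2\pi in=\xi-\overline\xi$, the second bracket
contributes
\[
-(3\xi^2-3\xi d+d^2)\wh v_n=-3(|\xi|^2-s^2)\wh v_n=O(n^{-2}).
\]
The first bracket contributes $2\xi p_0+q_0-(2\xi-d)\wh p_n-\wh q_n$, where
$2\xi-d=-s+2\delta$ and $\wh p_n=O(n^{-m})$. Hence
\begin{equation}\label{disp}
\mu_n=\xi^3+2\xi p_0+q_0+\gamma_n+O(n^{-m}),\qquad
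\gamma_n=s\wh p_n-\wh q_n=O(n^{1-m}).
\end{equation}

\smallskip
{\it Step 3. Elimination of $\delta$.} Formula \eqref{disp} is one complex
equation for the two real numbers $\mu_n$ and $\delta$. In it,
\[
\xi^3+2\xi p_0=s^3+3\tau^2s^2\delta+\tau s(2p_0+3\delta^2)+2p_0\delta+\delta^3 .
\]
The imaginary part of \eqref{disp}, divided by $s$, gives
$2p_0-3s\delta=O(n^{-m})$. Next apply to \eqref{disp} the real linear functional
$\Re-\frac1{\sqrt3}\Im$. It maps $1,\tau,\tau^2,\wh f_n$ to $1,-1,0,\wt f_n$.
We obtain
\[
\mu_n=s^3-2sp_0+q_0+s\wt p_n-\wt q_n+\delta(2p_0-3s\delta)+\delta^3+O(n^{-m}).
\]
The terms containing $\delta$ are $O(n^{-1-m})$. This proves \eqref{as} for
$n\to+\infty$.

\smallskip
Finally, let $f^-(x)=f(-x)$. The reflection $x\mapsto2-x$ transforms $H(p,q)$
into $-H(p^-,-q^-)$. By Lemma~\ref{count}, $\mu_{-n}(p,q)=-\mu_n(p^-,-q^-)$ for
large $n$. Since $\wt{(f^-)}_n=\wt f_{-n}$, we get \eqref{as} for $n\to-\infty$.
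\end{proof}

\section{Trace formula}\label{S4}

\subsection{The function $D$ on the imaginary axis}

\begin{lemma}\label{ratio}
Let $p''',q''\in L^1(\T)$ and $t\in\T$. Then
\begin{equation}\label{rat}
\frac{D(\lambda,t)}{D(\lambda,0)}=1+\frac{V(t)-V(0)}\lambda+O(|\lambda|^{-4/3}),
\qquad\lambda\to+i\infty .
\end{equation}
\end{lemma}

\begin{proof}
The function $\exp\int\eta$ solves \eqref{eq} if
\[
F(\eta):=\eta''+3\eta\eta'+\eta^3+2p\eta+p'+q-\lambda=0 .
\]
For each of the three cube roots $z$ of $\lambda$ we seek a periodic solution
\[
\eta=z+\sigma+\omega,\qquad \sigma=-\frac{2p}{3z}+\frac{p'-q}{3z^2}.
\]
The nonnegative powers of $z$ cancel in $F(z+\sigma)$, so
$F(z+\sigma)=f_1/z+f_2/z^2$ with $\|f_1\|_\infty=O(1)$ and
$f_2=\frac13(p'''-q'')\in L^1(\T)$. The equation becomes
$L\omega=-F(z+\sigma)-G(\omega)$, where
\begin{gather*}
L=\partial^2+3z\partial+3z^2=(\partial+\kappa_1)(\partial+\kappa_2),\qquad
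\kappa_j=(1-\tau^j)z,\\
G(\omega)=3(\sigma\omega)'+3\omega\omega'+(6z\sigma+3\sigma^2+2p)\omega
+3(z+\sigma)\omega^2+\omega^3 .
\end{gather*}
The cube roots of $\lambda$ have real parts $0,\pm\frac{\sqrt3}2|z|$, so
$|\Re\kappa_j|\ge\frac{\sqrt3}2|z|$. On $\T$ the inverse of $\partial+\kappa_j$
is convolution with $e^{-\kappa_jx}/(1-e^{-\kappa_j})$, $0\le x<1$. This kernel
is $O(1)$ in $L^\infty$ and $O(z^{-1})$ in $L^1$. Thus, for the norm
$\|\omega\|_{(z)}=|z|^2\|\omega\|_\infty+|z|\|\omega'\|_\infty$ on $C^1(\T)$,
\[
\|L^{-1}f\|_{(z)}\le C\min\{\|f\|_\infty,\,|z|\|f\|_1\},\qquad
\|L^{-1}F(z+\sigma)\|_{(z)}=O(z^{-1}).
\]
Moreover $G(0)=0$, and $G$ maps the unit ball of this norm into $C(\T)$ with
Lipschitz constant $O(z^{-2})$. The contraction principle gives a solution with
$\omega=O(z^{-3})$ and $\omega'=O(z^{-2})$. Using $z^3=\lambda$ we can write
\[
\eta=\Big(1+\frac{p'-q}{3\lambda}\Big)z-\frac{2p}{3\lambda}z^2+O(z^{-3}),\qquad
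\eta'+\eta^2+p=-\frac p3+\Big(1-\frac{2q}{3\lambda}\Big)z^2+O(z^{-2}).
\]
Let $\eta_1,\eta_2,\eta_3$ correspond to the three roots, and let $W^o$ be the
Vandermonde determinant of these roots, $|W^o|=3\sqrt3|z|^3$. The last two
formulas yield
\[
W(t):=\det\big(1,\,\eta_j,\,\eta_j'+\eta_j^2+p\big)_{j=1}^3(t)
=W^o\Big(1-\frac{V(t)}\lambda+O(z^{-4})\Big).
\]
Apply \eqref{three} to the solutions $y_j(x)=\exp\int_t^{t+x}\eta_j$ of the
shifted equation. Their values at $x=0,1,2$ do not depend on $t$. Hence
$D(\lambda,t)W(t)=D(\lambda,0)W(0)$. Since $D(\lambda,0)\ne0$ by
Lemma~\ref{count}, we obtain \eqref{rat}.
\end{proof}

\subsection{Proof of the trace formula}

\begin{proof}[Proof of Theorem~\ref{T2}]
The constants in Sections~\ref{S2} and~\ref{S3} depend only on the $L^1$ norms
of $p,q$ and their derivatives. So the contours in Lemma~\ref{count} can be
chosen independently of $t$, and \eqref{as} is uniform in $t$. The fundamental
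matrix of the shifted equation is $M(x+t,\lambda)M(t,\lambda)^{-1}$. As $p,q$
are continuous, $D(\lambda,t)$ is continuously differentiable in $(\lambda,t)$.
The functions $\sum_{0<|n|\le N}\mu_n(t)$ and $\mu_n(t)$, $|n|>N$, are the
integrals $\frac1{2\pi i}\oint\lambda D^{-1}\partial_\lambda D\,d\lambda$ over
these contours, so they lie in $C^1(\T)$.

Since $p''',q''\in L^1(\T)$, formula \eqref{as} with $m=2$ gives
$\mu_n(t)-\mu_n(0)=O(n^{-2})$ uniformly in $t$. Thus the series in \eqref{tr}
converges absolutely and uniformly. Denote its sum by $\Sigma(t)$.

By \eqref{D0} and \eqref{DD} the entire function $D(\cdot,t)$ has order at most
$\frac13$. Hadamard's theorem says that an entire function of order less than
$1$ is, up to a constant factor, the genus zero product over its zeros.
Therefore, for some constant $A(t)$,
\[
\frac{D(\lambda,t)}{D(\lambda,0)}
=A(t)\prod_{n\ne0}\Big(1-\frac{\mu_n(t)-\mu_n(0)}{\lambda-\mu_n(0)}\Big)
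=A(t)\Big(1-\frac{\Sigma(t)+o(1)}\lambda\Big),\qquad\lambda\to+i\infty .
\]
The last step follows by dominated convergence: all but finitely many $\mu_n(0)$
are real, so $|\lambda-\mu_n(0)|\ge|\lambda|/2$ for all $n$ when $|\lambda|$ is
large. Comparison with \eqref{rat} gives $A(t)=1$ and $\Sigma(t)=V(0)-V(t)$.
The recovery statements follow by solving \eqref{tr} for $q(t)$ or for $p'(t)$.
\end{proof}

\end{document}
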